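\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\G}{\Gamma}

\begin{document}
\title[Jacobi polynomials on an ellipse]{Jacobi polynomials on an ellipse in the complex plane: orthogonality and characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Jacobi polynomials $P_n^{(\alpha,\beta)}$, for all $\alpha,\beta>-1$, form an orthogonal basis of a weighted Bergman space on every ellipse with foci $\pm1$. The weights and norms are explicit. They include the Gegenbauer case and the cases $\beta=\pm\frac12$ found by Akemann, Nagao, Parra and Vernizzi. Conversely, no other sequence of polynomials is orthogonal on all of these ellipses. For an arbitrary compactly supported measure, a three-term recurrence forces the support either to lie on a line or to have an ellipse as its outer boundary. Finally, Jacobi polynomials with real parameters are orthogonal for some compactly supported positive measure in the plane if and only if $\alpha,\beta>-1$ or $\alpha+\beta>0$.
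\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Planar orthogonal polynomials give the correlation kernel of a two-dimensional Coulomb gas at inverse temperature two, and with it the eigenvalue statistics of several non-Hermitian random matrix ensembles. Monomials serve all rotationally invariant weights, such as that of truncated unitary matrices \cite{ZS}. Most other explicit examples are classical polynomials on the real line which turn out to be orthogonal in the plane as well. This is known for the Hermite polynomials \cite{EM} and for the Laguerre polynomials \cite{Osborn,Karp}.

For the Jacobi polynomials only special cases have been available. The main theorem of Akemann, Nagao, Parra and Vernizzi \cite{ANPV} says that the Gegenbauer polynomials $C_n^{(\lambda)}$ with $\lambda>0$ are an orthogonal basis of a weighted Bergman space on an ellipse. By a quadratic transformation they also obtain $P_n^{(\alpha,\pm1/2)}$ with $\alpha>-\frac12$. These families, together with the Chebyshev polynomials, are the ones used in the later work on Coulomb gases on an ellipse \cite{NAKP} and on skew-orthogonal polynomials \cite{AEP}. For $\alpha,\beta\geq-\frac12$, Karp \cite{Karp} related Jacobi expansions to a Hardy space on an ellipse, but by an equivalence of norms rather than an orthogonality relation. We know of no planar weight for general $\alpha$ and $\beta$ in the literature.

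Two older lines of work suggest what a converse should say. Following Walsh \cite{Walsh}, Szeg\H{o} \cite{Szego} determined the polynomials that are orthogonal on a whole family of level curves. On confocal ellipses only Chebyshev polynomials occur; see \cite{Nagao} for a recent use of this list. Duren \cite{Duren} showed that a three-term recurrence on a weighted analytic curve forces the curve to be an ellipse. Analogues are known for harmonic measure \cite{Dov} and for unweighted area measure \cite{PS,KS}, and certain weights on the disc are treated in \cite{BSS}.

We prove four results. First, all Jacobi polynomials with $\alpha,\beta>-1$ are an orthogonal basis on every ellipse with foci $\pm1$, for a one-parameter family of explicit weights (Theorem \ref{thm:basis}). Second, Duren's conclusion holds for every compactly supported measure not carried by a line, with no regularity assumption (Theorem \ref{thm:ellipse}). Third, the list in the first result is complete: no other polynomials are orthogonal on all ellipses of a confocal family (Theorem \ref{thm:char} and Corollary \ref{cor:char}). Fourth, we find the exact range of real parameters for which the Jacobi polynomials have any compactly supported orthogonality measure (Theorem \ref{thm:range}). It is larger than the classical range. For the Gegenbauer polynomials it is $\lambda>-\frac12$. We do not classify all three-term recurrences on a single ellipse, and Proposition \ref{prop:q} shows that non-Jacobi ones occur there.

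Section \ref{sec:space} fixes the notation and treats the density of polynomials. Section \ref{sec:jacobi} constructs the weights. Sections \ref{sec:rec} and \ref{sec:char} contain the two converse statements. Section \ref{sec:range} deals with non-classical parameters, and the existence part of its theorem is proved in Appendix \ref{app}.

\section{Weighted Bergman spaces on an ellipse}\label{sec:space}

Throughout, a \emph{measure} is a finite positive Borel measure on $\mathbb C$ with compact and infinite support. Orthogonality refers to $\langle f,g\rangle=\int f\bar g\,d\mu$. We write $z=x+iy$ and $d^2z=dx\,dy$, and $F$ is the Gauss hypergeometric function. For standard formulae on $F$ and on Jacobi polynomials see \cite[Chapters 15, 18]{NIST}.

By rescaling we place the foci at $\pm1$. For $a>1$ and $b=\sqrt{a^2-1}$ let
\[
E=E_a=\{z:\ h(z)<1\},\qquad h(z)=x^2/a^2+y^2/b^2 .
\]
The elliptic coordinates $s\ge1$ and $t\in[-1,1]$ are defined by $|z\pm1|=s\pm t$. They satisfy $x=st$, $y^2=(s^2-1)(1-t^2)$ and
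\begin{equation}\label{st}
d^2z=\frac{s^2-t^2}{|y|}\,ds\,dt,\qquad a^2b^2(1-h)=(a^2-s^2)(a^2-t^2).
\end{equation}

We call a weight $W\ge0$ on $E$ \emph{admissible} if it is integrable and $W\asymp(1-h)^\kappa$ near $\partial E$ for some $\kappa>-1$. Here $\asymp$ means that the ratio lies between two positive constants. The Bergman space $A^2(W)$ consists of the analytic functions on $E$ with $\|f\|^2_W=\int_E|f|^2W\,d^2z<\infty$.

\begin{prop}\label{prop:dense}
If $W$ is admissible, then $A^2(W)$ is a Hilbert space in which the polynomials are dense.
\end{prop}

\begin{proof}
Put $z=(\zeta+\zeta^{-1})/2$ and $R=a+b$. An analytic function on $E$ has an expansion $f=\sum_{n\in\mathbb Z}c_n\zeta^n$ with $c_{-n}=c_n$. Choose $R_0\in(1,R)$ so that $W\asymp(R-|\zeta|)^\kappa$ on the collar $R_0<|\zeta|<R$. The integral of $|f|^2W$ over the collar is comparable to
\[
\|f\|_*^2=\sum_{n\in\mathbb Z}|c_n|^2\int_{R_0}^Rr^{2n}(R-r)^\kappa\,dr .
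\]
The mean value property, applied along a circle in the collar, and the maximum principle give $\sup_K|f|\le C_K\|f\|_*$ for every compact $K\subset E$. Since $W$ is integrable, $\|f\|_W\asymp\|f\|_*$. Cauchy sequences therefore converge locally uniformly, so the space is complete. The sums $\sum_{|n|\le N}c_n\zeta^n$ are polynomials in $z$, and they converge to $f$ in $\|\cdot\|_*$.
\end{proof}

\section{Orthogonality of all Jacobi polynomials}\label{sec:jacobi}

Let $\alpha,\beta>-1$, and write $\rho=\alpha+\beta+1$ and $P_n=P_n^{(\alpha,\beta)}$. Let
\[
w(\xi)=c_{\alpha\beta}(1-\xi)^\alpha(1+\xi)^\beta,\qquad c_{\alpha\beta}=\frac{\G(\rho+1)}{2^\rho\,\G(\alpha+1)\G(\beta+1)},
\]
be the Jacobi probability density on $(-1,1)$. The squared norms of the $P_n$ with respect to $w$ are $h_0^{\mathbb R}=1$ and
\[
h_n^{\mathbb R}=\frac{(\alpha+1)_n(\beta+1)_n}{n!\,(\rho+1)_{n-1}(2n+\rho)},\qquad n\ge1 .
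\]
For $z\in E$ and $|\tau|\le1$ put $\xi_\tau=x/a^2+\tau(b/a)\sqrt{1-h(z)}$. We define
\begin{align}
W_0(z)&=\frac{w(\xi_1)+w(\xi_{-1})}{2\pi ab\sqrt{1-h(z)}},\label{W0}\\
W_\gamma(z)&=\frac{\gamma\,(1-h(z))^{\gamma-\frac12}}{\pi ab}\int_{-1}^1\frac{w(\xi_\tau)}{(1-\xi_\tau^2)^\gamma}\,(1-\tau^2)^{\gamma-1}d\tau,\qquad\gamma>0.\label{Wg}
\end{align}
For $\gamma=\alpha>0$ the integrand in \eqref{Wg} contains only the power $(1+\xi_\tau)^{\beta-\alpha}$. Its binomial expansion gives
\begin{equation}\label{Wa}
W_\alpha(z)=\frac{c_{\alpha\beta}\,\G(\alpha+1)}{\sqrt\pi\,\G(\alpha+\frac12)\,ab}\,(1-h)^{\alpha-\frac12}\Big(1+\frac x{a^2}\Big)^{\beta-\alpha}
F\Big(\tfrac{\alpha-\beta}2,\tfrac{\alpha-\beta+1}2;\alpha+\tfrac12;\omega\Big),
\end{equation}
where
\[
\omega=\frac{a^2b^2(1-h)}{(a^2+x)^2}=1-\frac{a^2|1+z|^2}{(a^2+x)^2}.
\]
At $\alpha=0$ this agrees with \eqref{W0}. For $-\frac12<\alpha<0$ we take \eqref{Wa} as the definition of $W_\alpha$. Finally we set
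\begin{equation}\label{hn}
h_n=h_n^{\mathbb R}\,F(-n,n+\rho;\gamma+1;-b^2).
\end{equation}

\begin{thm}\label{thm:basis}
Let $\alpha,\beta>-1$ and $a>1$. Suppose that $\gamma\ge0$, or that $\gamma=\alpha>-\frac12$ and $\alpha+|\beta|\ge0$. Then $W_\gamma$ is an admissible probability density, positive on $E\setminus\{\pm1\}$, and $\{P_n^{(\alpha,\beta)}/\sqrt{h_n}\}_{n\ge0}$ is an orthonormal basis of $A^2(W_\gamma)$.
\end{thm}

We prove the orthogonality first, and return to positivity and completeness at the end of the section.

\begin{lem}\label{lem:orth}
If $\gamma\ge0$ or $\gamma=\alpha>-\frac12$, then
\begin{equation}\label{orth}
\int_EP_n(z)P_m(\bar z)\,W_\gamma(z)\,d^2z=h_n\delta_{nm}.
\end{equation}
\end{lem}

\begin{proof}
The idea is to spread each point $\xi\in(-1,1)$ over circles centred at $\xi$, and to apply Parseval's identity on each circle (Gutzmer's formula).

For $\gamma>0$ let $\pi_\gamma$ have the density $\frac\gamma\pi(1-|u|^2)^{\gamma-1}$ on the unit disc. Let $\pi_0$ be the uniform distribution on the unit circle. In both cases $\int u^k\bar u^l\,d\pi_\gamma=\delta_{kl}\,k!/(\gamma+1)_k$. Let $\mu_\gamma$ be the image of $w(\xi)d\xi\otimes\pi_\gamma$ under
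\[
z=\xi+b\sqrt{1-\xi^2}\,u .
\]
Taylor expansion at $\xi$ gives, for polynomials $f$ and $g$,
\begin{equation}\label{sobolev}
\int f\bar g\,d\mu_\gamma=\sum_{k\ge0}\frac{b^{2k}}{k!\,(\gamma+1)_k}\int_{-1}^1f^{(k)}\,\overline{g^{(k)}}\,(1-\xi^2)^kw\,d\xi .
\end{equation}
The derivatives of $P_n$ are again Jacobi polynomials, and they satisfy
\[
\big((1-\xi^2)^{k+1}wP_n^{(k+1)}\big)'=-(n-k)(n+k+\rho)\,(1-\xi^2)^kwP_n^{(k)} .
\]
Integrating by parts $k$ times we get
\[
\int_{-1}^1P_n^{(k)}P_m^{(k)}(1-\xi^2)^kw\,d\xi=(-1)^k(-n)_k(n+\rho)_k\,h_n^{\mathbb R}\,\delta_{nm}.
\]
Hence \eqref{sobolev} gives $\int P_n\overline{P_m}\,d\mu_\gamma=h_n\delta_{nm}$.

To identify $\mu_\gamma$, complete the square:
\begin{equation}\label{Q}
Q(\xi):=b^2(1-\xi^2)-|z-\xi|^2=b^2(1-h(z))-a^2(\xi-x/a^2)^2 .
\end{equation}
Thus $\mu_\gamma$ is carried by $\overline E$. For $z\in E\setminus\{\pm1\}$ the roots of $Q$ are $\xi_{\pm1}$. They lie in $(-1,1)$, because $Q(\pm1)<0$ and $|x|/a^2<1$. For $\gamma>0$ the density of $\mu_\gamma$ at $z$ is
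\[
\frac{\gamma}{\pi b^{2\gamma}}\int_{\xi_{-1}}^{\xi_1}\frac{w(\xi)}{(1-\xi^2)^\gamma}\,Q(\xi)^{\gamma-1}d\xi ,
\]
and the substitution $\xi=\xi_\tau$ turns this into \eqref{Wg}. For $\gamma=0$ put $u=e^{i\theta}$. The point $z$ has two preimages $(\xi,\theta)$, with $\xi=\xi_{\pm1}$. At both of them the Jacobian has modulus $|x-a^2\xi|=ab\sqrt{1-h}$. This gives \eqref{W0}.

It remains to treat $\gamma=\alpha\in(-\frac12,0)$. Fix $\beta$, and choose $\delta$ with $\max(0,-\beta)<\delta<1$. The Taylor coefficients of the hypergeometric function in \eqref{Wa} are $O((k+1)^{-\beta-1})$, locally uniformly for $\Re\alpha>-\frac12$. This function is therefore $O((1-\omega)^{-\delta})=O(|1+z|^{-2\delta})$, which is locally integrable. So both sides of \eqref{orth}, with the weight \eqref{Wa}, are analytic in $\Re\alpha>-\frac12$. They agree for $\alpha>0$, hence everywhere.
\end{proof}

\begin{rem}
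For $\alpha=\beta=\gamma=\lambda-\frac12$ with $\lambda>0$, formula \eqref{Wa} becomes $\lambda(1-h)^{\lambda-1}/(\pi ab)$. By \eqref{hn} the squared norm of $C_n^{(\lambda)}$ is then $\frac{\lambda}{n+\lambda}C_n^{(\lambda)}(a^2+b^2)$. This is the main theorem of \cite{ANPV}, whose parameter is $\lambda-1$.

For $\beta=\pm\frac12$ and $\gamma=\alpha>-\frac12$ the function $F$ in \eqref{Wa} is elementary \cite[15.4.17--18]{NIST}. The weight is a multiple of $(a^2+x-a|1+z|)^{\alpha-1/2}$ for $\beta=\frac12$, and of the same expression divided by $|1+z|$ for $\beta=-\frac12$. These are the two Jacobi families of \cite{ANPV}.
\end{rem}

\begin{rem}
The weight \eqref{Wa} was suggested by Gasper's kernel in the product formula for Jacobi polynomials \cite{Gasper}, formally continued to the arguments $z$, $\bar z$ and $a^2+b^2$. The proof above does not use that formula.
\end{rem}

\begin{rem}
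The usual formula for a Coulomb gas partition function now gives a three-parameter family of Selberg-type integrals on each ellipse:
\[
\int_{E^N}\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^NW_\gamma(z_i)\,d^2z_i=N!\prod_{n=0}^{N-1}\Big(\frac{2^nn!}{(n+\rho)_n}\Big)^2h_n .
\]
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
For $\gamma\ge0$ the weight is visibly positive. Let $\gamma=\alpha\in(-\frac12,0)$, so that $\beta\le\alpha$ or $\alpha+\beta\ge0$. In the first case the series $F$ in \eqref{Wa} has non-negative coefficients. In the second case Euler's transformation writes it as
\[
(1-\omega)^\beta F\big(\tfrac{\alpha+\beta}2,\tfrac{\alpha+\beta+1}2;\alpha+\tfrac12;\omega\big),
\]
which is positive as well. The total mass is $h_0=1$. Near $\partial E$ the points $\xi_\tau$ stay in a compact part of $(-1,1)$ and $\omega$ is small, so $W_\gamma\asymp(1-h)^{\gamma-1/2}$. Lemma \ref{lem:orth} and Proposition \ref{prop:dense} finish the proof.
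\end{proof}

\section{Three-term recurrence and the shape of the support}\label{sec:rec}

Let $p_n$ be the monic orthogonal polynomials of a measure $\mu$. From now on $h_n$ denotes their squared norms. We put $e_n=p_n/\sqrt{h_n}$ and $A_n=\sqrt{h_n/h_{n-1}}$. A three-term recurrence
\begin{equation}\label{rec}
zp_n=p_{n+1}+B_np_n+d_np_{n-1},\qquad B_n,d_n\in\mathbb C,
\end{equation}
is equivalent to $ze_n=A_{n+1}e_{n+1}+B_ne_n+C_ne_{n-1}$, where $d_n=A_nC_n$ and $A_0=C_0=0$.

\begin{thm}\label{thm:ellipse}
Suppose that \eqref{rec} holds and that $\mu$ is not carried by a line. Then $|C_n|<A_n$ for all $n\ge1$, and the limits $B=\lim B_n$ and $d=\lim d_n$ exist. There is an open ellipse $D$ with foci $B\pm2\sqrt d$, a disc if $d=0$, such that
\[
\partial D\subset\supp\mu\subset\overline D .
\]
\end{thm}

As in \cite{Duren,PS}, the ellipse comes from a limiting Toeplitz matrix. Here the existence of the limit follows from positivity alone.

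\begin{proof}
Let $T$ be multiplication by $z$ on the closure of the polynomials in $L^2(\mu)$. Since $T^*f$ is the orthogonal projection of $\bar zf$, the operator $M=T^*T-TT^*$ is non-negative. Put $\delta_n=A_n^2-|C_n|^2$. The recurrence gives
\begin{align}
\langle Me_n,e_n\rangle&=\delta_{n+1}-\delta_n,\label{M0}\\
\langle Me_n,e_{n+1}\rangle&=A_{n+1}\overline{(B_{n+1}-B_n)}-\overline{C_{n+1}}\,(B_{n+1}-B_n),\label{M1}\\
\langle Me_{n-1},e_{n+1}\rangle&=A_n\overline{C_{n+1}}-A_{n+1}\overline{C_n}.\label{M2}
\end{align}
If $\delta_1=0$, then $\bar ze_0=T^*e_0$ almost everywhere. In that case $\bar z=c_1z+c_0$ on $\supp\mu$, and the support lies on a line. Hence $\delta_1>0$. By \eqref{M0}, $\delta_n$ is non-decreasing, and it is bounded by $\|T\|^2$. It follows that $A_n-|C_n|\ge\delta_1/(2\|T\|)$ for $n\geq1$, and that the diagonal of $M$ is summable.

As $M\ge0$, an off-diagonal entry is bounded by the mean of the two corresponding diagonal entries. So \eqref{M1} and \eqref{M2} are summable too, and $B_n$ and $C_n/A_n$ converge. We have $\delta_n=A_n^2(1-|C_n/A_n|^2)$, where the last factor is at least $\delta_1/\|T\|^2$. Therefore $A_n\to A$ and $C_n\to C$ with $|C|<A$.

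Thus $T$ is a compact perturbation of the Toeplitz operator with symbol $A\zeta+B+C/\zeta$. The symbol maps the unit circle bijectively onto the boundary of an ellipse $D$ with foci $B\pm2\sqrt{AC}$. By the index theorem for Toeplitz operators \cite[Chapter 7]{Douglas}, $T-z_0$ is Fredholm of index $-1$ for $z_0\in D$, and of index $0$ for $z_0\notin\overline D$.

Next we show that $T$ has no eigenvalues. If $Tf=z_0f$, then $f$ vanishes almost everywhere off $z_0$, so also $T^*f=\bar z_0f$. For $f=\sum f_ne_n$ these equations read
\[
A_nf_{n-1}+C_{n+1}f_{n+1}=(z_0-B_n)f_n,\qquad \overline{C_n}f_{n-1}+A_{n+1}f_{n+1}=\overline{(z_0-B_n)}f_n .
\]
For $n=0$ they give $|C_1f_1|=A_1|f_1|$, so $f_1=0$. For $n=1$ they then give $A_1A_2|f_0|=|C_1C_2f_0|$, so $f_0=0$. The second recursion now yields $f=0$. Consequently the spectrum of $T$ is exactly $\overline D$.

Points of $\partial D$ are approximate eigenvalues of $T$, so they belong to $\supp\mu$. If $z_0\notin\overline D$, then $\|(z-z_0)^{-n}\|_{L^2(\mu)}=\|(T-z_0)^{-n}1\|$ grows at most exponentially in $n$. This forces $z_0\notin\supp\mu$.
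\end{proof}

\section{Characterisation of the Jacobi polynomials}\label{sec:char}

The next theorem assumes neither a recurrence nor a particular shape of the support.

\begin{thm}\label{thm:char}
Let $p_n$ be monic polynomials with $\deg p_n=n$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ the $p_n$ are orthogonal for a measure $\mu_\varepsilon$ that is supported in the strip $|y|\le\varepsilon$ and is not carried by a line.
\item[(ii)] Up to a real affine change of variable and normalisation, the $p_n$ are the monomials $z^n$, or the Jacobi polynomials $P_n^{(\alpha,\beta)}$ for some $\alpha,\beta>-1$.
\end{enumerate}
\end{thm}

We use Hahn's theorem \cite{Hahn,Krall}: if $\{p_n\}_{n\ge0}$ and $\{p_n'\}_{n\ge1}$ are each orthogonal for a positive measure on $\mathbb R$ with infinite support, then up to a real affine change of variable the $p_n$ are Hermite, Laguerre or Jacobi polynomials with classical parameters.

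\begin{proof}
That (ii) implies (i) follows from Theorem \ref{thm:basis} and from the orthogonality of monomials on discs. Assume (i), and normalise $\mu_\varepsilon$ to have mass one. Note that $A_n$ and $e_n$ depend on $\varepsilon$, while the $p_n$ do not.

\emph{Step 1: the recurrence.} Write $zp_n=p_{n+1}+\sum_{k\le n}d_{kn}p_k$. Then $\langle ze_n,e_k\rangle=d_{kn}/(A_{k+1}\cdots A_n)$ for $k\le n$, and $\langle ze_{n-1},e_n\rangle=A_n$. Moreover
\[
|\langle ze_n,e_k\rangle-\overline{\langle ze_k,e_n\rangle}|=|\langle(z-\bar z)e_n,e_k\rangle|\le2\varepsilon .
\]
For $k=n$ this shows that $d_{nn}$ is real. For $k=n-1$ it reads $|d_{n-1,n}-A_n^2|\le2\varepsilon A_n$. So $A_n$ stays bounded as $\varepsilon\to0$, and $d_{n-1,n}=\lim_{\varepsilon\to0} A_n^2\ge0$. For $k\le n-2$ it reads $|d_{kn}|\le2\varepsilon A_{k+1}\cdots A_n$, so $d_{kn}=0$. Thus \eqref{rec} holds with $B_n\in\mathbb R$ and $d_n\ge0$.

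By Theorem \ref{thm:ellipse}, $\mu_\varepsilon$ is supported in a closed ellipse with fixed real foci $B\pm2\sqrt d$ and with minor semi-axis at most $\varepsilon$. If $d=0$, these ellipses shrink to the point $B$. The zeros of $p_n$ lie in the convex hull of each support by Fej\'er's theorem, so $p_n=(z-B)^n$. If $d>0$, we rescale so that $B=0$ and $d=\frac14$. The supports then shrink to $[-1,1]$.

\emph{Step 2: all $d_n$ are positive.} Otherwise, since $d_n\to\frac14$, there is a last index $N\ge1$ with $d_N=0$. Then $p_{N+k}=p_Nq_k$, where the $q_k$ satisfy the shifted recurrence with positive coefficients $d_{N+1},d_{N+2},\dots$. Let $\nu$ be a weak limit point of the measures $|p_N|^2\mu_\varepsilon/h_N$ as $\varepsilon\to0$. It is a probability measure on $[-1,1]$ with $\int q_k\,d\nu=0$ for $k\ge1$. The recurrence then gives $\int q_kq_l\,d\nu=d_{N+1}\cdots d_{N+k}\,\delta_{kl}$, so $\nu$ has infinite support.

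On the other hand, $p_N^4$ is a linear combination of the $p_{N+k}$, so $\int p_N^4\,d\mu_\varepsilon=0$. The function $p_N^4/|p_N|^2$ extends continuously to $\mathbb C$ and equals $p_N^2$ on $\mathbb R$. In the limit we obtain $\int p_N^2\,d\nu=0$, a contradiction.

\emph{Step 3: the derivatives are orthogonal.} The recurrence and $\int p_n\,d\mu_\varepsilon=\delta_{n0}$ imply
\begin{equation}\label{bilinear}
\int p_np_m\,d\mu_\varepsilon=d_1\cdots d_n\,\delta_{nm}.
\end{equation}
Hence the $p_n$ are orthogonal for any weak limit point of the $\mu_\varepsilon$, which is a measure on $[-1,1]$. Subtracting \eqref{bilinear} from the Hermitian orthogonality relation and taking real parts, we find
\[
2\int\Im p_n\,\Im p_m\,d\mu_\varepsilon=(A_1^2\cdots A_n^2-d_1\cdots d_n)\,\delta_{nm}.
\]
In particular $2\int y^2d\mu_\varepsilon=A_1^2-d_1$. By Theorem \ref{thm:ellipse} we have $A_k^2>d_k$, so the bracket is at least $(A_1^2-d_1)d_2\cdots d_n$.

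Let $\nu_1$ be a weak limit point of $y^2\mu_\varepsilon/\int y^2d\mu_\varepsilon$. The quotient $\Im p_n(z)/y$ is a polynomial in $x$ and $y$ which equals $p_n'(x)$ at $y=0$. Therefore, for $n,m\ge1$,
\[
\int p_n'p_m'\,d\nu_1=0\quad(n\ne m),\qquad\int(p_n')^2\,d\nu_1\ge d_2\cdots d_n>0 .
\]
So $\nu_1$ has infinite support, and Hahn's theorem applies. The Hermite and Laguerre polynomials have unbounded $d_n$ and are excluded.
\end{proof}

\begin{cor}\label{cor:char}
A sequence of polynomials of degrees $0,1,2,\dots$ is orthogonal on every ellipse with foci $\pm1$, each time for some almost everywhere positive weight, if and only if it consists of multiples of $P_n^{(\alpha,\beta)}$ for some $\alpha,\beta>-1$. It suffices to assume orthogonality on a sequence of ellipses $E_a$ with $a\to1$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:basis} and \ref{thm:char}. Theorem \ref{thm:ellipse} gives $B=0$ and $d=\frac14$, which excludes the monomials and fixes the interval.
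\end{proof}

In Theorem \ref{thm:char} a single $\varepsilon$, however small, is not enough. To see this we use the continuous $q$-Hermite polynomials $H_n(z|q)$. They satisfy \eqref{rec} in monic form with $B_n=0$ and $d_n=(1-q^n)/4$. This is not a rational function of $n$, so they are not Jacobi polynomials.

\begin{prop}\label{prop:q}
Let $a>1$ and $q=(a+b)^{-2}$. The polynomials $H_n(z|q)$ are orthogonal for a measure with support $\partial E_a\cup[-1,1]$.
\end{prop}

\begin{proof}
Write $H_n[\zeta]=H_n(\frac12(\zeta+\zeta^{-1})|q)$. By \cite[Sections 14.1, 14.26]{KLS}, these functions are orthogonal on the unit circle for $\varpi(\zeta)=(\zeta^2;q)_\infty(\zeta^{-2};q)_\infty$, and they satisfy
\[
q^{-n}H_n[\zeta]=G(\zeta)H_n[q\zeta]+G(\zeta^{-1})H_n[\zeta/q]+\big(1-G(\zeta)-G(\zeta^{-1})\big)H_n[\zeta],
\]
with $G(\zeta)=1/((1-\zeta^2)(1-q\zeta^2))$. For $|\zeta|=1$ the last coefficient equals $q(1+q)/|1-q\zeta^2|^2$.

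Multiply by $H_m[\zeta]\varpi(\zeta)$ and integrate over the circle. The first two terms on the right give equal contributions, by $\zeta\mapsto\zeta^{-1}$. The product $G\varpi=(q^2\zeta^2;q)_\infty(\zeta^{-2};q)_\infty$ is analytic for $\zeta\neq0$, so in the first term we may move the contour to $\zeta=q^{-1/2}e^{i\theta}$. With $z_\theta=a\cos\theta+ib\sin\theta$ we obtain, for $n\ne m$,
\begin{align*}
0={}&2\int_0^{2\pi}H_m(z_\theta|q)\overline{H_n(z_\theta|q)}\,|(qe^{2i\theta};q)_\infty|^2\,d\theta\\
&+\int_0^{2\pi}H_m(\cos\theta|q)H_n(\cos\theta|q)\,\frac{q(1+q)\,\varpi(e^{i\theta})}{|1-qe^{2i\theta}|^2}\,d\theta .
\end{align*}
Both densities are positive almost everywhere.
\end{proof}

\section{The exact range of real parameters}\label{sec:range}

Corollary \ref{cor:char} leaves room for Jacobi polynomials with non-classical parameters to be orthogonal on large ellipses. We now decide when this happens for real parameters. We exclude $\alpha+\beta\in\{-2,-3,\dots\}$, since $\deg P_n=n$ fails there.

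\begin{thm}\label{thm:range}
Let $\alpha,\beta\in\mathbb R$ with $\alpha+\beta\notin\{-2,-3,\dots\}$. The polynomials $P_n^{(\alpha,\beta)}$ are orthogonal for some measure if and only if
\[
\min(\alpha,\beta)>-1\qquad\text{or}\qquad\alpha+\beta>0 .
\]
In that case, for all sufficiently large $a$, they are an orthogonal basis of $A^2(W)$ for an admissible, almost everywhere positive weight $W$ on $E_a$.
\end{thm}

For $\alpha=\beta=\lambda-\frac12$ the condition is $\lambda>-\frac12$, and Theorem \ref{thm:basis} then provides weights on every $E_a$. The existence of $W$ for $\min(\alpha,\beta)\le-1$ is proved in Appendix \ref{app}.

\begin{proof}[Proof of necessity]
Suppose that the condition fails and that $\mu$ is an orthogonality measure. The reflection $z\mapsto-z$ interchanges $\alpha$ and $\beta$, so we may assume $\alpha\le-1$ and $|\beta|\le|\alpha|$.

\emph{Step 1: a differential equation for $\mu$.} Let
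\[
L_z=(1-z^2)\partial_z^2+(\beta-\alpha-(\rho+1)z)\partial_z ,
\]
so that $L_zP_n=-n(n+\rho)P_n$. Orthogonality gives $\int(L_z-L_{\bar z})\varphi\,d\mu=0$ for $\varphi=P_n(z)P_m(\bar z)$. These products span all polynomials in $x$ and $y$, so the identity holds for all $\varphi\in C^2(\mathbb R^2)$.

In the upper half-plane put $z=\cosh\chi$ with $\chi=\varrho+i\theta$, so that $s=\cosh\varrho$ and $t=\cos\theta$. Then
\[
-L_z=\partial_\chi^2+\Big[(\alpha+\tfrac12)\frac{\sinh\varrho-i\sin\theta}{s-t}+(\beta+\tfrac12)\frac{\sinh\varrho+i\sin\theta}{s+t}\Big]\partial_\chi .
\]
Inserting $\partial_\chi=\frac12(\partial_\varrho-i\partial_\theta)$ and taking imaginary parts, we find
\begin{align*}
(L_z-L_{\bar z})\varphi&=-iy\Big[\varphi_{st}+(\alpha+\tfrac12)\frac{\varphi_t-\varphi_s}{s-t}+(\beta+\tfrac12)\frac{\varphi_t+\varphi_s}{s+t}\Big]\\
&=-\frac{iy}{g}\,(\partial_s\partial_t+V)(g\varphi),
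\end{align*}
where
\[
g=(s-t)^{\alpha+\frac12}(s+t)^{\beta+\frac12},\qquad V=-\frac{g_{st}}g=\frac{\alpha^2-\frac14}{(s-t)^2}-\frac{\beta^2-\frac14}{(s+t)^2}.
\]
Thus the non-negative Radon measure $u=(y/g)\mu$ on $\{s>1,\ |t|<1\}$ satisfies $u_{st}+Vu=0$ in the sense of distributions. It vanishes for $s$ larger than some $S$, so
\begin{equation}\label{ode}
\partial_tu(s,t)=\int_s^\infty V(s',t)\,u(ds',t).
\end{equation}
The right side is locally a finite measure. Hence $u$ has locally bounded variation in $t$, and it has sections $u(\cdot,t)$, which are measures in $s$ with locally bounded mass. The right side is then a locally bounded function, so the sections can be chosen locally Lipschitz in $t$ for the total variation norm. For each $s_0>1$, equation \eqref{ode} is therefore a linear ordinary differential equation in the space of finite measures on $(s_0,S]$, with a bounded generator that is continuous in $t$. In particular $u\ne0$ implies $u(\cdot,0)\ne0$.

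\emph{Step 2: $u$ vanishes.} Suppose not, and choose $s_1>1$ such that $u(\cdot,0)$ has mass in $(s_1,S]$. For $0\le t<1$ our assumptions on the parameters give
\[
V\ge(\alpha^2-\tfrac14)\frac{4st}{(s^2-t^2)^2}\ge0 .
\]
By \eqref{ode} the sections increase with $t$ on $[0,1)$. So there is $c>0$ with
\[
J(t):=\int_{(s_1,\infty)}V(s',t)\,u(ds',t)\ge c\qquad\text{for }\tfrac14\le t<1,
\]
and consequently $u(\cdot,\frac12)\ge\frac c4\,ds$ on $(1,s_1]$. Since $g_{st}+Vg=0$, the difference $v=u-\varepsilon g$ satisfies on $(1,s_1]$
\[
\partial_tv=J(t)-\varepsilon g_t(s_1,t)+\int_{(s,s_1]}V(s',t)\,v(ds',t).
\]
For small $\varepsilon>0$ we have $v(\cdot,\frac12)\ge0$, and $J(t)\ge\varepsilon g_t(s_1,t)$ on $[\frac12,1)$. As $V\ge0$, Picard iteration gives $v\ge0$ for $\frac12\le t<1$. By \eqref{st} this means that
\[
\mu\ge\varepsilon\,|z-1|^{2\alpha}|z+1|^{2\beta}\,d^2z
\]
on the upper half of a small disc around $1$. Since $\alpha\le-1$, this contradicts the finiteness of $\mu$.

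\emph{Step 3: the real line.} The $P_n$ have real coefficients, so Step 2 also applies to the reflection of $\mu$ in the real axis. Hence $\mu$ is carried by $\mathbb R$. For every polynomial $f$ we have $\int L_xf\,d\mu=0$, which says that
\[
\big((1-x^2)\mu\big)'=(\beta-\alpha-(\rho+1)x)\,\mu .
\]
On each component of $\mathbb R\setminus\{\pm1\}$, therefore, $\mu$ is a constant multiple of $|1-x|^\alpha|1+x|^\beta dx$. The two outer constants vanish because the support is compact. The middle one vanishes because $\alpha\le-1$. So the support is finite, a contradiction.
\end{proof}

\begin{rem}
Non-real parameters are excluded on sufficiently thin ellipses by Theorem \ref{thm:char}. We have not decided whether they can occur on a large ellipse. Theorem \ref{thm:ellipse} does not address recurrences with more than three terms.
\end{rem}

\appendix
\section{Existence of the weight in Theorem \ref{thm:range}}\label{app}

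By Theorem \ref{thm:basis} and symmetry, we may assume $\alpha\le-1$ and $\eta:=(\alpha+\beta)/2>0$. Then $\beta>1$. Fix an integer $N>\beta-\alpha+1$. We average the weights \eqref{Wa} over the size of the ellipse, continue analytically in $\alpha$, and choose the average so that the result is positive.

\emph{Step 1: continuation.} For the moment let $\alpha$ vary, with $\beta$ and $N$ fixed. For $|t|\le s<1$ put
\[
K(s,t)=(1+st)^{\alpha+\beta-1}\sum_{k\ge0}\frac{(\frac{\alpha-\beta}2)_k(\frac{\alpha-\beta+1}2)_k}{k!\,\G(k+\alpha+\frac12)}\,\omega^{k+\alpha-\frac12},\qquad\omega=\frac{(1-s^2)(1-t^2)}{(1+st)^2},
\]
and put $K=0$ for $s\ge1$. For $\alpha>0$, \eqref{st} shows that $K(s/a,t/a)$ is a constant multiple of the weight \eqref{Wa} on $E_a$.

Let $\sigma(r)=(1-r)^N\tilde\sigma(r)$, where $\tilde\sigma$ is smooth on $[0,1]$ and vanishes on $[0,2\varepsilon]$ for some $\varepsilon\in(0,\frac12)$. On $\Omega=\{0\le s\le1,\ |t|\le\min(s,\varepsilon)\}$ define, at first for $\Re\alpha>\frac12$,
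\[
\Phi_\sigma(s,t)=\int_0^1\sigma(r)\,K\Big(\frac s{\sqrt r},\frac t{\sqrt r}\Big)\frac{dr}r .
\]
With $e=k+\alpha-\frac12$, the $k$-th term of the series contributes
\begin{equation}\label{parts}
\int_0^1\sigma\psi_k\,\frac{(r-s^2)_+^{e}}{\G(e+1)}\,dr=(-1)^N\int_0^1\partial_r^N(\sigma\psi_k)\,\frac{(r-s^2)_+^{e+N}}{\G(e+N+1)}\,dr .
\end{equation}
Here $\psi_k(r,s,t)$ is smooth for $r\ge2\varepsilon$ and $(s,t)\in\Omega$, and entire in $\alpha$. We use the right side of \eqref{parts} for the first few terms. The remaining terms converge uniformly as they stand, because $0\le\omega\le1$ and the coefficients of the series are $O(k^{-\beta-1})$.

This continues $\Phi_\sigma$ analytically to $\Re\alpha>\frac12-N$, as a continuous function on $\Omega$. For fixed $\varepsilon$ and $\alpha$, its supremum is at most a constant times the $C^N$ norm of $\sigma$.

Now return to the given $\alpha$. Substituting $r=s^2+(1-s^2)r'$ in \eqref{parts}, we see that the $k$-th term is $(1-s^2)^{k+N+\alpha+1/2}$ times a function that is continuous up to $s=1$. The tail $k\ge k_0$ is $O((1-s^2)^{k_0+N+\alpha+1/2})$ for large fixed $k_0$. Hence
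\begin{equation}\label{Psi}
\Psi_\sigma=(1-s^2)^{-N-\alpha-\frac12}\,\Phi_\sigma\ \text{ is continuous on }\Omega,\qquad\Psi_\sigma(1,0)=\frac{N!\,\tilde\sigma(1)}{\G(N+\alpha+\frac32)} .
\end{equation}

\emph{Step 2: positivity at $t=0$.} Put $\phi_\sigma(v)=\Phi_\sigma(\sqrt v,0)$, extended by zero for $v>1$. For $\Re\alpha>\frac12$ this is the Mellin convolution of $\sigma$ with $K(\sqrt v,0)$. Termwise beta integrals and Gauss's summation formula give, for $m>0$,
\begin{equation}\label{mellin}
\int_0^1v^{m-1}\phi_\sigma(v)\,dv=\frac{\G(m)\,\G(m+\beta)}{\G(m+\eta)\,\G(m+\eta+\frac12)}\int_0^1r^{m-1}\sigma(r)\,dr ,
\end{equation}
where $\eta=(\alpha+\beta)/2$. By continuation, \eqref{mellin} holds at the given $\alpha$, and the map $\sigma\mapsto\phi_\sigma$ still commutes with dilations.

For $\sigma_*(r)=r^\eta(1-r)^N$ the right side of \eqref{mellin} equals
\[
N!\,\frac{\G(m)}{\G(m+\eta+\frac12)}\cdot\frac{\G(m+\beta)}{\G(m+\eta+N+1)} .
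\]
This is the Mellin transform of
\[
\phi_*(v)=c\int_v^1(1-v/r)^{\eta-\frac12}\,r^{\beta-1}(1-r)^{N+\eta-\beta}\,dr
\]
for a constant $c>0$. The function $\phi_*$ is positive on $[0,1)$ and bounded below on $[0,\frac12]$.

Since $\sigma_*$ does not vanish near $0$, we must truncate it. Take a smooth function $\Theta$ with $\Theta=0$ on $[0,\frac12]$ and $\Theta=1$ on $[\frac34,\infty)$, and put $\sigma_j(r)=\sigma_*(r)\Theta(2^jr)$. Then
\[
\sigma_{j+1}(r)-\sigma_j(r)=2^{-j\eta}f_j(2^jr),
\]
where the $f_j$ are supported in $[\frac14,\frac34]$ and have uniformly bounded $C^N$ norms. So $\phi_{\sigma_{j+1}}-\phi_{\sigma_j}$ is $O(2^{-j\eta})$ and is supported in $[0,2^{-j}]$.

Because $\eta>0$, the functions $\phi_{\sigma_j}$ converge uniformly. By \eqref{mellin} the limit has the same moments as $\phi_*$, and so it equals $\phi_*$. Also $\phi_{\sigma_j}=\phi_*$ on $[\frac12,1]$ for $j\ge1$. For large $j$, therefore, $\phi_{\sigma_j}>0$ on $[0,1)$. We fix such a $\sigma=\sigma_j$.

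\emph{Step 3: the weight.} By Step 2 and \eqref{Psi}, $\Psi_\sigma(s,0)>0$ for $0\le s\le1$. By compactness there is $\varepsilon'\in(0,\varepsilon]$ such that $\Psi_\sigma>0$ on $\Omega\cap\{|t|\le\varepsilon'\}$. For $a>1/\varepsilon'$ define
\[
W(z)=\Phi_\sigma(s/a,t/a),\qquad z\in E_a ,
\]
where $s,t$ are the elliptic coordinates of $z$. This weight is continuous and positive. It satisfies $W\asymp(1-h)^{N+\alpha+1/2}$, so it is admissible.

Keep $\beta$, $\sigma$ and $a$ fixed, and let $\alpha$ vary once more. For real $\alpha>\frac12$, the function $W$ is a superposition of the weights \eqref{Wa} on the ellipses $E_{a\sqrt r}$, where $a\sqrt r\geq a\sqrt{2\varepsilon}>1$. Lemma \ref{lem:orth} gives
\[
\int_{E_a}P_n^{(\alpha,\beta)}(z)P_m^{(\alpha,\beta)}(\bar z)\,W(z)\,d^2z=0\qquad(n\ne m).
\]
By Step 1 the left side is analytic in $\Re\alpha>\frac12-N$, so it also vanishes at the given $\alpha$. Completeness follows from Proposition \ref{prop:dense}. \qed

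\end{document}
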